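\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\KW}{\mathcal K_W}
\newcommand{\GW}{\mathcal G_W}
\newcommand{\CW}{\mathcal C_W}
\newcommand{\Eh}{\widehat E}
\newcommand{\nh}{\widehat\nabla}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spl}{\mathfrak{sp}}
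\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{Holonomy and multiplicities of generalised Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27, 53C29, 53C42}
\keywords{Generalised Killing spinors, hypersurfaces, Berger algebras, Cauchy problem}

\begin{document}

\begin{abstract}
Let $W$ be a symmetric endomorphism field on a Riemannian spin manifold $M^n$, and let $N=2^{\lfloor n/2\rfloor}$. Forster and Lawn showed that, for $n\geq4$, more than $N/2$ independent generalised Killing spinors for $W$ force the Gauss--Codazzi equations. We determine all the numbers of such spinors that occur on simply connected manifolds, for smooth data in every dimension $n\geq2$. The main step is a holonomy theorem: the connection which a metric and a symmetric field define on $TM\oplus\R$ always has the holonomy algebra of a Riemannian manifold, even when there is no ambient manifold with that holonomy. We then describe the non-Euclidean data with $N/2$ solutions on a dense open set, and show that the description can fail at the remaining points. For manifolds with arbitrary fundamental group, we find all multiplicities above $N/2$ and a sharp second threshold below it.
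\end{abstract}

\maketitle

\section{Introduction}

By \emph{hypersurface data} we mean a connected Riemannian manifold $(M^n,g)$, $n\geq2$, together with a symmetric endomorphism field $W$ of $TM$. All data are smooth. They come locally from an immersion into $\R^{n+1}$ with shape operator $W$ exactly when the Gauss and Codazzi defects
\begin{align*}
\GW(X,Y)U&=R(X,Y)U-g(WY,U)WX+g(WX,U)WY,\\
\CW(X,Y)&=(\nabla_XW)Y-(\nabla_YW)X
\end{align*}
vanish. We then call the data \emph{Euclidean}. When $M$ is spin, we write $\KW(M)$ for the space of complex spinor fields satisfying the generalised Killing equation
\begin{equation}\label{eq:gks}
\nabla_X\psi=-\tfrac12W(X)\cdot\psi\qquad(X\in TM).
\end{equation}
Its dimension, the \emph{multiplicity} of the data, is at most $N=2^{\lfloor n/2\rfloor}$.

In dimensions two and three, the relation between \eqref{eq:gks} and Euclidean immersions was established by Friedrich \cite{Fr}, Morel \cite{Mo} and Lawn--Roth \cite{LR}. In general, \eqref{eq:gks} holds for the restriction of a parallel spinor to a hypersurface. B\"ar--Gauduchon--Moroianu \cite{BGM} proved the converse when $W$ is a Codazzi tensor, and Ammann--Moroianu--Moroianu \cite{AMM} proved it for real analytic data. Smooth data carrying a solution need not lie in any Ricci-flat manifold \cite{Br2,AMM}.

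Forster and Lawn \cite{FL} recently proved that, for $n\geq4$, data of multiplicity greater than $N/2$ are Euclidean, and that some non-Euclidean data have multiplicity $N/2$. On a simply connected manifold the multiplicity therefore lies in $\{0,1,\dots,N/2\}\cup\{N\}$. For analytic data they also identify the local solutions with parallel spinors on one Ricci-flat extension, so that Wang's classification \cite{Wa} applies. For smooth data their argument bounds the kernel of a bivector. It does not say which values up to $N/2$ occur, or what the extremal data are.

Our first result gives the exact set of multiplicities. Define a function $c$ on the positive integers by
\[
c(ab)=c(a)+c(b),\qquad c(2)=2,\qquad c(p)=4(p-1)\ \text{ for odd primes }p.
\]

\begin{maintheorem}[All multiplicities in the smooth category]\label{thm:A}
Let $n\geq2$ and $k\geq1$. There are smooth data on a simply connected spin $n$-manifold $M$ with $\dim_\C\KW(M)=k$ if and only if one of the following holds:
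\begin{enumerate}
\item[(i)] $k$ is even and $c(k)\leq n$;
\item[(ii)] $k$ is odd, $c(k)\leq n+1$, and $n\not\equiv2,3,4\pmod 8$.
\end{enumerate}
Each of these values is attained by real analytic data on the sphere $S^n$.
\end{maintheorem}

For $n=11$, for instance, the positive multiplicities are $2,4,6,8,16,32$. For $n=15$ they are
\[
1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 8,\ 9,\ 12,\ 16,\ 24,\ 32,\ 64,\ 128.
\]

Theorem~\ref{thm:A} comes from a holonomy classification that does not use an ambient manifold. On the bundle $\Eh=TM\oplus\R\nu$, where $\nu$ is a formal unit normal, consider the metric connection
\begin{equation}\label{eq:conn}
\nh_XY=\nabla_XY+g(WX,Y)\nu,\qquad \nh_X\nu=-WX.
\end{equation}
We call its holonomy group $H$ and its holonomy algebra $\h$ the holonomy group and algebra \emph{of the data}. A subalgebra of $\so(V)$ is \emph{of Wang type} if it is a direct sum $\h_1\oplus\dots\oplus\h_s$, $s\geq0$, for an orthogonal splitting
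\begin{equation}\label{eq:split}
V=V_0\oplus V_1\oplus\dots\oplus V_s,
\end{equation}
where $\h_i$ acts only on $V_i$, as one of $\su(r)$, $\spl(r)$, $\g_2$, $\spin(7)$ in its irreducible holonomy representation. We write $\ell=\dim V_0$.

\begin{maintheorem}[Holonomy of smooth data]\label{thm:B}
Let $(M^n,g,W)$ be smooth hypersurface data.
\begin{enumerate}
\item[(i)] The algebra $\h\subset\so(n+1)$ is the holonomy algebra of a Riemannian manifold of dimension $n+1$.
\item[(ii)] If $M$ is spin and $\KW(M)\neq0$, then $\h$ is of Wang type.
\item[(iii)] Every subalgebra of $\so(n+1)$ of Wang type is the holonomy algebra of real analytic data on $S^n$ with $\KW(S^n)\neq0$.
\end{enumerate}
\end{maintheorem}

Part (i) assumes no spinor and no equation relating $g$ to $W$. It resembles Leistner's theorem \cite{Le} that the screen holonomy of a Lorentzian manifold is Riemannian, although the proof is different.

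Suppose that $\KW(M)\neq0$. Locally, \eqref{eq:split} gives a parallel splitting $\Eh=E_0\oplus\dots\oplus E_s$. Let $\Lambda\subset M$ be the closed set of points at which $\nu$ lies in one of $E_1,\dots,E_s$. Away from $\Lambda$, the Cauchy problem for parallel spinors can be solved without analyticity.

\begin{maintheorem}[Smooth extension and splitting]\label{thm:C}
Let $(M^n,g,W)$ be smooth data with $\KW(M)\neq0$.
\begin{enumerate}
\item[(i)] Near each point of $M\setminus\Lambda$, the data are those of a hypersurface in $\R^\ell\times Z_1\times\dots\times Z_s$.
\item[(ii)] Near each interior point of $\Lambda$, there is an index $i$ such that $M$ is a Riemannian product $Y\times\R^\ell\times\prod_{j\neq i}Z_j$ and $W=W_Y\oplus0$. Here $(Y,W_Y)$ are data of dimension $\dim V_i-1$ whose holonomy algebra lies in $\h_i$.
\end{enumerate}
In both cases $Z_j$ is a Ricci-flat manifold of dimension $\dim V_j$ whose holonomy algebra lies in $\h_j$.
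\end{maintheorem}

The two cases cover a dense open set. If $\h$ is irreducible, then $\Lambda=M$ and the theorem says nothing. At the threshold of \cite{FL}, however, $\h$ is reducible.

\begin{maincorollary}[Rigidity at half rank]\label{cor:D}
Consider non-Euclidean smooth data with $n\geq4$. Assume that $\dim_\C\KW(M)>N/4$ if $n\neq7$, and that $\dim_\C\KW(M)=4$ if $n=7$. Near each point of a dense open set, $M$ is either a hypersurface in $Z^4\times Z'$ with shape operator $W$, or a product $Y^3\times Z'$ with $W=W_Y\oplus0$. Here $Z^4$ is hyperk\"ahler, and $Y$ has multiplicity two for one of $\pm W_Y$. The factor $Z'$ is $\R^{n-3}$ or, if $n=7$, a hyperk\"ahler four-manifold.
\end{maincorollary}

Neither the second alternative nor the restriction to a dense open set can be removed.

\begin{mainproposition}[Failure of extension]\label{prop:E}
For every $n\geq4$ there are smooth non-Euclidean data on $\R^n$ of multiplicity $N/2$ of each of the following kinds.
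\begin{enumerate}
\item[(i)] No non-empty open subset is a hypersurface with shape operator $W$ in a Ricci-flat manifold.
\item[(ii)] No neighbourhood of the origin is such a hypersurface, and none is a product $Y^3\times\R^{n-3}$ with $W=W_Y\oplus0$.
\end{enumerate}
\end{mainproposition}

Examples of the first kind are due in essence to Bryant \cite{Br2} and to Ammann--Moroianu--Moroianu \cite{AMM}. We use their argument on an explicit metric.

Finally, we allow an arbitrary fundamental group. Put
\[
N_*=\begin{cases}
N/4,& n\not\equiv3\pmod4,\\
3,& n=7,\\
N/4+\sqrt{N/2},& n\equiv3\pmod 4,\ n\geq11.
\end{cases}
\]

\begin{maintheorem}[Global thresholds]\label{thm:F}
Let $(M^n,g,W)$ be smooth data on a spin manifold, with $n\geq4$ and $k=\dim_\C\KW(M)$.
\begin{enumerate}
\item[(i)] If $k>N_*$ and $k\neq N/2$, then the data are Euclidean. For every $n\geq5$ there are non-Euclidean data with $k=N_*$.
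\item[(ii)] If $k>N/2$ and $n\not\equiv3\pmod4$, then $H$ is trivial and $k=N$. If also $b_1(M)=0$, then all of $M$ immerses isometrically in $\R^{n+1}$ with shape operator $W$.
\item[(iii)] If $k>N/2$ and $n\equiv3\pmod4$, then $H$ is conjugate in $\mathrm O(n+1)$ to a group of unit quaternions acting by scalar multiplication on $\HH^{(n+1)/4}$, and one of the rows of
\begin{equation}\label{eq:table}
\begin{array}{ccc}
\toprule
n& H& k\\
\midrule
\text{any}&\{1\}\text{ or }\{\pm1\}&N\\
\text{any}&\Z_4&N/2+\sqrt{N/2}\\
7,\ 11,\ 15&\text{abelian, of order}\neq1,2,4&6,\ 20,\ 70\\
7&\text{non-abelian}&5\\
\bottomrule
\end{array}
\end{equation}
applies. Each listed pair $(n,k)$ occurs on a spherical space form.
\end{enumerate}
\end{maintheorem}

For Killing spinors on spherical space forms, the first row goes back to B\"ar \cite{Ba}, and the cases with $n=7$ are described in \cite{dM}. We do not list the smaller multiplicities on manifolds that are not simply connected.

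Section~\ref{sec:data} sets up the connection and completes its curvature to an algebraic curvature tensor. Section~\ref{sec:examples} contains the examples. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:holonomy}, Theorem~\ref{thm:C} in Section~\ref{sec:extension}, and Theorem~\ref{thm:F} in Section~\ref{sec:global}. Appendix~\ref{app} classifies the subgroups of the spin group that fix more than half of a spin module.

\section{Hypersurface data and partial curvature tensors}\label{sec:data}

\subsection{The extended connection}

Our conventions are those of \cite{FL}. Thus $u\cdot v+v\cdot u=-2\langle u,v\rangle$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a Euclidean space $V$ we identify $\Lambda^2V$ with $\so(V)$ by
\[
(u\wedge v)z=\langle u,z\rangle v-\langle v,z\rangle u,
\]
so that $\langle A,u\wedge v\rangle=\langle Au,v\rangle$. For orthogonal $u,v$, the element $u\wedge v$ acts on spinors as $\frac12u\cdot v$.

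In this notation \eqref{eq:conn} reads $\nh_X=\nabla_X+WX\wedge\nu$, and its curvature is
\begin{equation}\label{eq:Omega}
\Omega(X,Y)=\GW(X,Y)+\CW(X,Y)\wedge\nu.
\end{equation}
This is the bivector of \cite[Section~2]{FL}. The data are Euclidean if and only if $\h=0$. For a hypersurface $M\subset Z$, the connection $\nh$ is the Levi-Civita connection of $Z$ on $TZ|_M$.

Let $\theta:TM\to\Eh$ be the inclusion. Since $W$ is symmetric,
\begin{equation}\label{eq:torsion}
d^{\nh}\theta(X,Y)=\nh_XY-\nh_YX-[X,Y]=0.
\end{equation}
Applying $d^{\nh}$ again gives
\begin{equation}\label{eq:bianchi}
\Omega(X,Y)U+\Omega(Y,U)X+\Omega(U,X)Y=0\qquad(X,Y,U\in TM).
\end{equation}

Suppose that $M$ is spin, and fix $x\in M$. Through $X\mapsto X\cdot\nu$, the fibre $\Sigma=\Sigma_xM$ becomes the spin module of $\Eh_x$ if $n$ is even, and one of its half-spin modules if $n$ is odd. The spin lift of $\nh$ is then $\nabla_X+\frac12W(X)\cdot$, whose parallel sections are the solutions of \eqref{eq:gks}. If $\widetilde H\subset\Spin(\Eh_x)$ is the holonomy group of this lift, evaluation at $x$ gives
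\begin{equation}\label{eq:fixed}
\KW(M)\cong\Sigma^{\widetilde H}\subset\Sigma^{\h},
\end{equation}
with equality when $M$ is simply connected. Superscripts denote invariant vectors. Replacing $W$ by $-W$ conjugates the lifted connection by $\nu$. For odd $n$, this has the effect of exchanging the two half-spin modules in \eqref{eq:fixed}.

\subsection{Completing the curvature}

Let $V$ be a Euclidean space, $\nu\in V$ a unit vector and $E=\nu^\perp$. A \emph{curvature tensor} is a linear map $K:\Lambda^2V\to\Lambda^2V$ satisfying the first Bianchi identity. Such a map is symmetric. For any symmetric $K$, the cyclic sum of $\langle K(u\wedge v)z,w\rangle$ over $u,v,z$ is a four-form.

A \emph{partial curvature tensor} is a linear map $\Omega:\Lambda^2E\to\Lambda^2V$ satisfying \eqref{eq:bianchi} for $X,Y,U\in E$. A \emph{completion} of $\Omega$ is a curvature tensor that restricts to $\Omega$. We call a bivector \emph{decomposable} if it is non-zero and of the form $u\wedge v$.

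\begin{lemma}[Completion]\label{lem:complete}
Let $\Omega$ be a partial curvature tensor with values in a subspace $\g\subset\Lambda^2V$.
\begin{enumerate}
\item[(i)] At most one completion of $\Omega$ is Ricci-flat.
\item[(ii)] If $\g$ contains no decomposable bivector, then $\Omega$ has a completion with values in $\g$.
\item[(iii)] If $\g$ annihilates a non-zero spinor, then it contains no decomposable bivector, and every curvature tensor with values in $\g$ is Ricci-flat. In particular, $\Omega$ has a unique Ricci-flat completion, and this takes values in $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\Lambda^2V=\Lambda^2E\oplus(\nu\wedge E)$. The $\Lambda^2E$-component of $\Omega$ is a curvature tensor on $E$, hence symmetric. So $\Omega$ has a symmetric extension $K_0$ to $\Lambda^2V$. All symmetric extensions are of the form $K_0+K_B$, where $B$ is a symmetric endomorphism of $E$ and
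\[
K_B|_{\Lambda^2E}=0,\qquad K_B(\nu\wedge X)=\nu\wedge BX.
\]
The Bianchi four-form of such an extension vanishes whenever three arguments lie in $E$. Since $E$ is a hyperplane, it vanishes identically. Thus the completions are exactly the maps $K_0+K_B$. The Ricci tensor of $K_B$ on $E$ is $-B$, which proves (i).

For (ii), define $a:\g^\perp\to E$ by $a(A)=A\nu$, so that $\nu\wedge a(A)$ is the second component of $A$. A vector $v\in E$ is orthogonal to the image of $a$ exactly when $\nu\wedge v\in\g$. Hence $a$ is surjective. For $A\in\g^\perp$ and $X,Y\in E$ we have
\[
\langle K_0A,X\wedge Y\rangle=\langle A,\Omega(X,Y)\rangle=0,
\]
so $K_0A=\nu\wedge b(A)$ for some $b(A)\in E$. The bilinear form
\[
\langle K_0A_1,A_2\rangle=\langle b(A_1),a(A_2)\rangle
\]
on $\g^\perp$ is symmetric and vanishes when $A_2\in\ker a$. It therefore equals $-\langle Ba(A_1),a(A_2)\rangle$ for a symmetric $B$. Since $a$ is surjective, $b=-Ba$. The completion $K_0+K_B$ thus vanishes on $\g^\perp$. Being symmetric, it takes values in $\g$.

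For (iii), let $\xi\neq0$ be annihilated by $\g$. A decomposable bivector acts invertibly on spinors, because the square of its action is a negative scalar. So it does not belong to $\g$. If $K$ takes values in $\g$ and $\{e_j\}$ is an orthonormal basis of $V$, the usual Clifford contraction gives
\[
\Ric_K(u)\cdot\xi=-2\sum_je_j\cdot K(u\wedge e_j)\xi=0.
\]
Hence $\Ric_K=0$. The last assertion follows from (i) and (ii).
\end{proof}

The same contraction is used in the proof of \cite[Theorem~3.2]{AMM} to recover the normal curvature on a spinor from the tangential curvature.

\subsection{Counting invariant spinors}

For a summand $\h_i$ of an algebra of Wang type, let $d_i=\dim V_i$. Let $k_i$ be the dimension of its space of invariants in the full spin module of $V_i$, and put $\eta_i=k_i2^{-\lfloor d_i/2\rfloor}$. We regard $\su(2)$ as $\spl(1)$. With suitable orientations, the values and their distribution between the chiralities are as follows \cite{Wa}.
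\begin{equation}\label{eq:wang}
\begin{array}{lcccc}
\toprule
\h_i&d_i&k_i&(k_i^+,k_i^-)&\eta_i\\
\midrule
\su(r),\ r\geq3\text{ odd}&2r&2&(1,1)&2^{1-r}\\
\su(r),\ r\geq4\text{ even}&2r&2&(2,0)&2^{1-r}\\
\spl(r),\ r\geq1&4r&r+1&(r+1,0)&(r+1)4^{-r}\\
\g_2&7&1&\text{--}&1/8\\
\spin(7)&8&1&(1,0)&1/16\\
\bottomrule
\end{array}
\end{equation}
Put $\eta=\prod_i\eta_i$, and let $\sigma$ be the number of summands $\g_2$. We call $\h$ \emph{chiral} if $\ell=0$ and each summand has $k_i^-=0$. The next lemma records the product rules used in \cite[Section~3]{AC} and \cite[Section~5]{FL}.

\begin{lemma}\label{lem:count}
Let $\h\subset\so(n+1)$ be of Wang type. If $\h$ is not chiral, then
\[
\dim_\C\Sigma^\h=\eta N=2^e\prod_ik_i,\qquad e=\Bigl\lfloor\frac{\ell+\sigma-1}2\Bigr\rfloor.
\]
If $\h$ is chiral, the invariants have dimension $2\eta N=\prod_ik_i$ in one half-spin module, and vanish in the other.
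\end{lemma}

\begin{proof}
The full spin module restricts to a multiple of the tensor product of the full spin modules of $V_0,\dots,V_s$. Its invariants therefore make up the proportion $\eta$ of it. For even $n$ this gives $\eta N$.

For odd $n$, the full module has $2\eta N$ invariants. If $\ell+\sigma>0$, multiplication by a unit vector of $V_0$, or by the volume element of a seven-dimensional summand, commutes with $\h$ and exchanges the chiralities. The two counts are then equal. If $\ell=\sigma=0$, their difference is $\pm\prod_i(k_i^+-k_i^-)$. This is zero unless $\h$ is chiral, and then it is the total count up to sign. The formula for $e$ follows from $\sum_i\lfloor d_i/2\rfloor=(n+1-\ell-\sigma)/2$.
\end{proof}

\section{Realisation and the failure of extension}\label{sec:examples}

\subsection{Geodesic spheres}

We first show that, in the presence of an invariant spinor, a hypersurface sees all of the ambient holonomy. This is a variant of \cite[Theorem~3.2]{AMM} in which the hypersurface need not be analytic.

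\begin{proposition}\label{prop:full}
Let $(M,g,W)$ be the data of a hypersurface in a connected Ricci-flat manifold $Z$. If $\h$ annihilates a non-zero spinor, then $\h$ is the holonomy algebra of $Z$.
\end{proposition}

\begin{proof}
Clearly $\h$ lies in the holonomy algebra of $Z$. The algebras $\h_x$, $x\in M$, form a parallel subbundle of $\so(TZ)|_M$. We prove by induction on $j$ that
\begin{equation}\label{eq:jets}
(\bar\nabla^j_{v_1,\dots,v_j}\bar R)(u,v)\in\h_x
\qquad(x\in M,\ u,v,v_1,\dots,v_j\in T_xZ),
\end{equation}
where $\bar\nabla$ and $\bar R$ belong to $Z$. Each $\bar\nabla^j_{v_1,\dots,v_j}\bar R$ is a Ricci-flat curvature tensor. By Lemma~\ref{lem:complete}(iii), it is enough to treat $u,v$ tangent to $M$. For $j=0$ the value is then $\Omega(u,v)\in\h_x$.

Assume \eqref{eq:jets} for all lower orders. Differentiating along $M$ proves it when $v_1$ is tangent to $M$. By the Ricci identity, permuting the $v_i$ changes the value by values of lower-order derivatives and commutators of such values. These lie in $\h_x$, so \eqref{eq:jets} holds whenever some $v_i$ is tangent. If every $v_i$ equals $\nu$ and $u,v$ are tangent, the second Bianchi identity moves $u$ or $v$ into the last derivative slot. This reduces us to the previous case.

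The metric of $Z$ is real analytic \cite{DK}. Its holonomy algebra is therefore spanned by the values \eqref{eq:jets} at one point \cite[Theorems~II.10.8 and~III.9.2]{KN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
Each algebra in \eqref{eq:wang} is the holonomy algebra of a Ricci-flat metric \cite{Ca,Br1}. Taking products, we obtain a Ricci-flat manifold $Z^{n+1}$ with any prescribed holonomy algebra of Wang type. A small geodesic sphere in $Z$ carries real analytic data. Its holonomy algebra lies in that of $Z$, so it annihilates a spinor, and the two are equal by Proposition~\ref{prop:full}. The sphere is simply connected. By \eqref{eq:fixed} and Lemma~\ref{lem:count}, its multiplicity is the positive number in that lemma, after replacing $W$ by $-W$ if necessary.
\end{proof}

\subsection{Data that extend nowhere}\label{subsec:nowhere}

The two examples below are non-Euclidean data on $\R^n$, $n\geq4$, with $\h\subset\spl(1)$. Theorem~\ref{thm:B}(ii), whose proof does not use this section, then gives $\h=\spl(1)$. By Lemma~\ref{lem:count}, both have multiplicity $N/2$.

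\begin{proof}[Proof of Proposition~\ref{prop:E}(i)]
Choose a smooth, positive, nowhere analytic function $b$ on $\R$, and a positive function $a$ with $a'=ab$. On $Y=\R^3$ take
\[
g_Y=dr^2+a(r)^2dy^2+a(r)^{-2}dz^2,\qquad
e_1=\partial_r,\quad e_2=a^{-1}\partial_y,\quad e_3=a\,\partial_z.
\]
The non-zero covariant derivatives of this frame are
\[
\nabla_{e_2}e_1=be_2,\quad\nabla_{e_2}e_2=-be_1,\quad
\nabla_{e_3}e_1=-be_3,\quad\nabla_{e_3}e_3=be_1.
\]
With the convention $e_1\cdot e_2\cdot e_3=\id$, a spinor with constant components satisfies $\nabla_{e_1}\psi=0$ and
\[
\nabla_{e_2}\psi=\tfrac b2e_1\cdot e_2\cdot\psi=-\tfrac b2e_3\cdot\psi,\qquad
\nabla_{e_3}\psi=-\tfrac b2e_1\cdot e_3\cdot\psi=-\tfrac b2e_2\cdot\psi.
\]
So \eqref{eq:gks} has two independent solutions for the symmetric field
\[
W_Ye_1=0,\qquad W_Ye_2=be_3,\qquad W_Ye_3=be_2.
\]
The holonomy algebra acts trivially on a half-spin module of $\so(4)$, and hence lies in $\spl(1)$. The sectional curvatures of $e_1\wedge e_2$ and $e_1\wedge e_3$ add up to $-2b^2$. Since $W_Ye_1=0$, the Gauss equation fails.

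Let $M=Y\times\R^{n-3}$ and $W=W_Y\oplus0$. The holonomy algebra is unchanged. Suppose that an open subset of $M$ is a hypersurface with shape operator $W$ in a Ricci-flat manifold. The ambient metric is analytic and $\tr W=0$, so the hypersurface is analytic by elliptic regularity \cite{Mr}. Then $\tr(W^2)=2b(r)^2$ is analytic along the unit-speed geodesics tangent to $\partial_r$. This contradicts the choice of $b$.
\end{proof}

\subsection{An example with an exceptional point}

\begin{proof}[Proof of Proposition~\ref{prop:E}(ii)]
On the half-plane $\zeta=x_0+ix_1$, $x_0\geq0$, let
\[
F(\zeta)=2+\exp(-\zeta^{-1/2})=u+iv,\qquad F(0)=2,
\]
using the principal branch. This function is smooth up to the boundary and $u>1$. Moreover, $F-2$ vanishes to infinite order at $0$, while $F'\neq0$ elsewhere. On $Z=\{x\in\R^4:x_0\geq0\}$ put
\[
h=u\,(dx_0^2+dx_1^2+dx_2^2)+u^{-1}(dx_3+v\,dx_2)^2.
\]
The Cauchy--Riemann equations give $d(v\,dx_2)=*du$ in the variables $x_0,x_1,x_2$. So $h$ is a hyperk\"ahler metric of Gibbons--Hawking form \cite{GH}.

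The surface $x_2=x_3=0$ is the fixed set of an isometry, and is thus totally geodesic. Its metric $u|d\zeta|^2$ has curvature $|F'|^2/(2u^3)$. By translation invariance in $x_2,x_3$, the curvature of $h$ is non-zero wherever $\zeta\neq0$.

Consider the hypersurface
\[
M=\{(x,y)\in Z\times\R^{n-3}:x_0=|y|^2\}\cong\R^n.
\]
Its data are smooth, and $\h\subset\spl(1)$. By Lemma~\ref{lem:complete}(i), $\Omega\neq0$ wherever $\zeta\neq0$. Such points accumulate at the origin.

Suppose that a neighbourhood of the origin has a Ricci-flat extension, written $dt^2+g_t$ in Gaussian coordinates. The Ricci-flat equation expresses $\ddot g_t$ through $g_t$, $\dot g_t$ and their tangential derivatives \cite[Section~2]{AMM}. The Taylor series of the extension at the origin is therefore determined by that of $(g,W)$. The latter is unchanged if we replace $F$ by the constant $2$, and this makes $h$ flat. So the curvature of the extension vanishes to infinite order at the origin. By analyticity it vanishes nearby. Then $\Omega=0$ near the origin, a contradiction.

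Suppose instead that a neighbourhood of the origin is a product $Y^3\times\R^{n-3}$ with $W=W_Y\oplus0$. The flat factor gives $n-3$ independent $\nh$-parallel sections that are tangent to $M$. Non-zero elements of $\spl(1)$ act invertibly on $\R^4$, so these sections span the ambient directions $\partial/\partial y_j$. Those directions are not all tangent to $M$ when $y\neq0$. This is again a contradiction.
\end{proof}

\section{Holonomy and multiplicities in the smooth category}\label{sec:holonomy}

\subsection{The Berger criterion}

For a subalgebra $\g\subset\so(V)$, let $\underline\g$ be the span of the values of all curvature tensors with values in $\g$. One calls $\g$ a \emph{Berger algebra} if $\underline\g=\g$. We use two known results.

\begin{theorem}\label{thm:known}
Let $\g\subset\so(V)$ be a subalgebra.
\begin{enumerate}
\item[(i)] It is a Riemannian holonomy algebra if and only if it is a Berger algebra.
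\item[(ii)] If it is a Riemannian holonomy algebra and annihilates a non-zero spinor, then it is of Wang type.
\end{enumerate}
\end{theorem}

Part (i) is the algebraic form of the classification of Berger and Simons \cite{Be,Si}, together with the existence of metrics for each entry; see \cite[Section~4.1, Fact~5]{CS}. Part (ii) is Wang's theorem \cite{Wa} combined with the de Rham decomposition.

\begin{lemma}\label{lem:berger}
If a partial curvature tensor $\Omega$ takes values in a subalgebra $\g\subset\so(V)$, then it takes values in $\underline\g$.
\end{lemma}

\begin{proof}
Let $\mathfrak d$ be the span of the decomposable elements of $\g$. For decomposable $\beta$, the map $A\mapsto\langle A,\beta\rangle\beta$ is a curvature tensor. Hence $\mathfrak d\subset\underline\g$. Conjugation preserves decomposability, so $\mathfrak d$ is an ideal. Its orthogonal complement $\mathfrak m$ in $\g$ is an ideal that commutes with $\mathfrak d$ and contains no decomposable element.

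Let $V'$ be the sum of the planes of the decomposable elements of $\g$. Take $A\in\mathfrak m$ and $u\wedge v\in\g$, with $u,v$ orthonormal. Since $A$ commutes with $u\wedge v$, it preserves the plane of $u$ and $v$. Also $\langle Au,v\rangle=\langle A,u\wedge v\rangle=0$, so $A$ vanishes on this plane. Thus
\[
\mathfrak d\subset\so(V'),\qquad\mathfrak m\subset\so(V'^\perp).
\]
Write $\Omega=\Omega_{\mathfrak d}+\Omega_{\mathfrak m}$. The $V'^\perp$-component of \eqref{eq:bianchi} says that $\Omega_{\mathfrak m}$ is itself a partial curvature tensor. By Lemma~\ref{lem:complete}(ii), it has a completion with values in $\mathfrak m$. Both $\Omega_{\mathfrak d}$ and $\Omega_{\mathfrak m}$ therefore take values in $\underline\g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i) and (ii)]
By the Ambrose--Singer theorem, $\h\subset\so(\Eh_x)$ is spanned by the elements $P^{-1}\Omega_y(X,Y)P$. Here $P:\Eh_x\to\Eh_y$ is parallel transport along a curve, and $X,Y\in T_yM$. For fixed $P$, identity \eqref{eq:bianchi} shows that these are the values of a partial curvature tensor on $\Eh_x$, relative to the unit vector $P^{-1}\nu_y$. Lemma~\ref{lem:berger} places them in $\underline\h$. Hence $\h$ is a Berger algebra, and Theorem~\ref{thm:known}(i) gives (i). If $\KW(M)\neq0$, then $\Sigma^\h\neq0$ by \eqref{eq:fixed}, and Theorem~\ref{thm:known}(ii) gives (ii).
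\end{proof}

\subsection{The possible multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:fixed} and Theorem~\ref{thm:B}, the positive multiplicities on simply connected manifolds are among the positive numbers of Lemma~\ref{lem:count}. The proof of Theorem~\ref{thm:B}(iii) realises all these numbers on $S^n$. It remains to identify them.

\emph{Necessity.} The inequality $ab-1\geq(a-1)+(b-1)$ gives $c(j)\leq4(j-1)$ for all $j$, and $c(j)\leq4(j-1)-2$ for even $j$. From \eqref{eq:wang} we get $c(k_i)\leq d_i$ in all cases. We also get $c(k_i)\leq d_i-2$ when $k_i$ is even, and $c(k_i)\leq d_i-1$ for $\g_2$. If $\h$ is not chiral, then
\[
c(k)=2e+\sum_ic(k_i)\leq(\ell+\sigma-1)+\Bigl(\sum_id_i-\sigma\Bigr)=n.
\]
The first equality also holds when $e=-1$, since then $2k=\prod_ik_i$. If $\h$ is chiral, then $c(k)=\sum_ic(k_i)\leq n+1$, and $c(k)\leq n-1$ when $k$ is even. Finally, for $n+1\equiv3,4,5\pmod8$ the module $\Sigma$ has an invariant quaternionic structure, so $k$ is even.

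\emph{Sufficiency.} Write $k=2^ak'$ with $k'$ odd. Let $\mathfrak b$ be the sum of the algebras $\spl(p-1)$ over the prime factors $p$ of $k'$, counted with multiplicity. It acts on a space of dimension $c(k')$, which is divisible by $8$. The product of its numbers $k_i$ is $k'$.

Suppose that (i) holds, and put $r=\lfloor n/2\rfloor-c(k)/2+1\geq1$. If $r=1$, take $\h=\mathfrak b$. Then $\ell\in\{2a+1,2a+2\}$ and $e=a$. If $r\geq2$, take $\h=\mathfrak b\oplus\su(r)$. Then $\ell\in\{2a-1,2a\}$ and $e=a-1$. In both cases $\ell>0$, and Lemma~\ref{lem:count} gives $k$.

Suppose that (ii) holds. Then $n+1-c(k)$ is non-negative and congruent to $0,1,2,6$ or $7$ modulo $8$. Add copies of $\spin(7)$ to $\mathfrak b$ until exactly $0,1,2,6$ or $7$ dimensions remain. Let the algebra act trivially on these in the first three cases, and add $\su(3)$ or $\g_2$ in the last two. The first algebra is chiral. The others have $e=0,0,-1,0$, respectively. Each time Lemma~\ref{lem:count} gives $k$.
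\end{proof}

\subsection{The top of the list}

\begin{lemma}\label{lem:top}
Let $n\geq4$, and let $\h\neq0$ be of Wang type with $\dim_\C\Sigma^\h>N/4$. Then either $\h=\spl(1)$ and $\dim_\C\Sigma^\h=N/2$, or $n=7$ and $\h$ is $\spl(1)\oplus\spl(1)$ or $\spl(2)$. In the last two cases the dimension is $4$ or $3$, respectively.
\end{lemma}

\begin{proof}
The values of $\eta_i$ for $\spl(1)$, $\su(3)$ and $\spl(2)$ are $1/2$, $1/4$ and $3/16$. All others are at most $1/8$. If $\h$ is not chiral, we need $\eta>1/4$, so $\h=\spl(1)$. If $\h$ is chiral, we need $\eta>1/8$, and $\su(3)$ does not occur. This leaves $\spl(1)$ with $n=3$, which is excluded, and the two stated cases with $n=7$.
\end{proof}

With \eqref{eq:fixed} and Theorem~\ref{thm:B}, this recovers the threshold of \cite{FL}: non-Euclidean data with $n\geq4$ have multiplicity at most $N/2$.

\section{Smooth extension and splitting}\label{sec:extension}

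The ambient factors will be obtained as local quotients of $M$, by the following form of Cartan's descent argument.

\begin{lemma}\label{lem:descent}
Let $F\to M$ be a Euclidean vector bundle with a metric connection $D$. Let $\alpha:TM\to F$ be a surjective bundle map with $d^D\alpha=0$. Near each point there are a submersion $f$ onto a Riemannian manifold $Z$, and a parallel isometry $F\cong f^*TZ$ under which $\alpha=df$.
\end{lemma}

\begin{proof}
For sections $T,T'$ of $\ker\alpha$, the equation $d^D\alpha=0$ gives $\alpha[T,T']=0$. So $\ker\alpha$ is integrable. Let $f$ be the projection of a foliation chart onto its leaf space $Z$. If $X$ is a projectable vector field, then $[T,X]$ is vertical, and
\[
D_T(\alpha X)=D_X(\alpha T)+\alpha[T,X]=0.
\]
For projectable $X,Y$, the function $\langle\alpha X,\alpha Y\rangle$ is thus constant on the fibres. This defines a metric on $Z$ for which $\alpha X\mapsto df(X)$ is an isometry $F\to f^*TZ$.

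Both $D$ and the pulled-back Levi-Civita connection are metric and make $\alpha$ closed. If $B$ is their difference, then $\langle B(X)\alpha Y,\alpha U\rangle$ is symmetric in $X,Y$ and skew in $Y,U$. It therefore vanishes, and $B=0$ because $\alpha$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We work on a small ball, where $\Eh=E_0\oplus\dots\oplus E_s$ is a parallel splitting. Let $\theta_i$ be the $E_i$-component of $\theta$. By \eqref{eq:torsion}, $d^{\nh}\theta_i=0$. A vector of $E_i$ is orthogonal to the image of $\theta_i$ exactly when it is a multiple of $\nu$. Hence $\theta_i$ is surjective precisely where $\nu\notin E_i$.

(i) The bundle $E_0$ is flat. In a parallel orthonormal frame, $\theta_0$ is a closed $\R^\ell$-valued one-form, so $\theta_0=df_0$. Near a point outside $\Lambda$, Lemma~\ref{lem:descent} applies to each $\theta_i$ with $i\geq1$, and gives maps $f_i$ onto manifolds $Z_i$. Pulling back along a section of $f_i$ shows that the holonomy algebra of $Z_i$ lies in $\h_i$. By Lemma~\ref{lem:complete}(iii), $Z_i$ is Ricci-flat.

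Let $f=(f_0,\dots,f_s)$, with target $Z=\R^\ell\times\prod_iZ_i$. We have a parallel isometry $\Eh\cong f^*TZ$ under which $df=\theta$. So $f$ is an isometric immersion with unit normal $\nu$. By \eqref{eq:conn}, its shape operator is $W$.

(ii) Near an interior point of $\Lambda$, we have $\nu\in E_i$ for one fixed $i$. The bundles $E_j$, $j\neq i$, are then tangent to $M$. For a section $T$ of one of them, $\nh_XT$ has no normal component. By \eqref{eq:conn}, $WT=0$ and $\nh_XT=\nabla_XT$. These bundles are therefore parallel for the Levi-Civita connection of $M$. The local de Rham theorem gives the stated product, with $TY=E_i\cap TM$ and $TZ_j=E_j$. As in (i), each $Z_j$ is Ricci-flat.

Let $X$ be tangent to $Y$ and $T$ orthogonal to $Y$. Then $R(T,X)=0$ and $WT=0$, so \eqref{eq:Omega} reduces to $\Omega(T,X)=\CW(T,X)\wedge\nu$. Since $\h$ contains no decomposable bivector, $\CW(T,X)=0$. But $W$ vanishes on the parallel bundle $TY^\perp$, so $(\nabla_XW)T=0$. Hence $(\nabla_TW)X=0$, which means that $W=W_Y\oplus0$ for a field $W_Y$ on $Y$. The connection \eqref{eq:conn} of $(Y,W_Y)$ is the restriction of $\nh$ to $E_i$ along a slice. Its holonomy algebra thus lies in $\h_i$.
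\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Theorem~\ref{thm:B} and Lemma~\ref{lem:top}, either $\h=\spl(1)$, or $n=7$ and $\h=\spl(1)\oplus\spl(1)$. Apply Theorem~\ref{thm:C} outside the nowhere dense set $\partial\Lambda$, taking all factors simply connected. A four-dimensional factor with holonomy algebra in $\spl(1)$ is hyperk\"ahler. The holonomy algebra of $Y^3$ lies in $\spl(1)$, so it fixes a whole half-spin module. By \eqref{eq:fixed}, $Y$ has multiplicity two for one of $\pm W_Y$.
\end{proof}

\section{Monodromy and the global thresholds}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
We begin with (ii) and (iii). By \eqref{eq:fixed}, Proposition~\ref{prop:group} applies to $G=\widetilde H$ with $m=n+1$. If $n\not\equiv3\pmod4$, it gives $\widetilde H=1$. Then $k=N$, and $\Eh$ has a global parallel orthonormal frame. In this frame $\theta$ is a closed $\R^{n+1}$-valued one-form. If $b_1(M)=0$, a primitive of $\theta$ is the required immersion.

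If $n\equiv3\pmod4$, the proposition gives \eqref{eq:table}. To realise the rows, let $H\subset\Sp(1)$ be finite, and take $M=S^n/H$ with $W=-\id$. Then $\Eh=(S^n\times\R^{n+1})/H$ with its flat connection. The lift of $\Sp(1)$ to $\Spin(n+1)$ defines a spin structure on $\Eh$, and hence on $M$, for which $\widetilde H$ is the lift of $H$. For one of $W=\pm\id$, the last assertion of Proposition~\ref{prop:group} gives the listed multiplicity. The groups $1$, $\Z_4$, $\Z_3$ and the quaternion group of order eight cover the four rows.

For (i), suppose that the data are not Euclidean, that $k>N/4$, and that $k\neq N/2$. Lemma~\ref{lem:top} gives $k<N/2$, which settles $n=7$. For $n\neq7$ it also gives $\h=\spl(1)$, with $\dim V_1=4$ and $\ell=n-3$. Hence
\[
\Sigma^\h=\C^2\otimes\Sigma',\qquad N':=\dim_\C\Sigma'=N/4,
\]
where $\C^2$ is a half-spin module of $V_1$, and $\Sigma'$ is a spin or half-spin module of $V_0$.

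The group $H$ normalises $\h$, so it preserves $V_0$ and $V_1$. It also preserves their orientations, because reversing the orientation of $V_1$ exchanges the two simple ideals of $\so(V_1)$. Each element of $\widetilde H$ therefore acts on $\Sigma^\h$ as $a\otimes b$, with $a\in\mathrm{SU}(2)$ and $b\in\Spin(V_0)$. Since $k<N/2$, some element acts non-trivially.

If $a\neq\pm1$, its two eigenvalues are distinct. The fixed space of $a\otimes b$ then has dimension at most $N'$, contrary to $k>N/4$. So the element acts as $1\otimes b'$ with $b'=\pm b$. The fixed space of $b'$ in $\Sigma'$ is a proper subspace of dimension at least $k/2>N'/2$. Apply Proposition~\ref{prop:group} to the group generated by $b'$. It shows that $4$ divides $n-3$, so $n\geq11$, and that
\[
k\leq2\bigl(N'/2+\sqrt{N'/2}\bigr)=N/4+\sqrt{N/2}=N_*.
\]

It remains to attain $N_*$. For $n\geq5$ with $n\not\equiv3\pmod4$, use Theorem~\ref{thm:B}(iii) with $\h=\su(3)$. For $n=7$, use $\h=\spl(2)$. In the other dimensions take
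\[
M=Z^4\times(S^{n-4}/\Z_4),\qquad W=0\oplus(\pm\id),
\]
where $Z^4$ is simply connected with holonomy $\Sp(1)$, and the quotient has the spin structure constructed above. For a suitable sign, the solution space is $\C^2\otimes(\Sigma')^{\Z_4}$, which has dimension $N_*$.
\end{proof}

\appendix

\section{Large fixed spaces in the spin group}\label{app}

In this appendix $\Sigma$ is the spin module of $\Spin(m)$ for odd $m$, or a half-spin module for even $m$, and $N=\dim_\C\Sigma$. We write $\rho:\Spin(m)\to\SO(m)$ for the covering map. If $4$ divides $m$, the scalar action of $\Sp(1)$ on $\HH^{m/4}$ lifts uniquely to $\Spin(m)$.

\begin{proposition}\label{prop:group}
Let $G\subset\Spin(m)$ be a subgroup with $k=\dim_\C\Sigma^G>N/2$. If $4$ does not divide $m$, then $G=1$. If $4$ divides $m$ and $m\geq8$, then $H=\rho(G)$ is conjugate in $\mathrm O(m)$ to a subgroup of $\Sp(1)$, and $(m-1,H,k)$ appears in \eqref{eq:table}. Conversely, the lift of each group in that table has a fixed space of the listed dimension in one of the half-spin modules.
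\end{proposition}

The eigenvalue count for the full spin module in the first step is that of Ammann--Sprouse \cite[Proposition~6.1]{AS}. The second step recovers Wolf's description of groups of Clifford translations of spheres \cite{Wo}.

\subsection{Equal rotation angles}

Put $q=\lfloor m/2\rfloor$. In a suitable orthonormal basis, an element $\gamma\in G$ has the form
\[
\gamma=\pm\prod_{j=1}^q(\cos t_j+\sin t_j\,f_{2j-1}\cdot f_{2j}).
\]
The rotation angles of $\rho(\gamma)$ are $2t_j$. The eigenvalues of $\gamma$ on the full spin module are $\pm\exp(i\sum_j\varepsilon_jt_j)$, for $\varepsilon\in\{\pm1\}^q$. For even $m$, the half-spin modules correspond to the two values of $\prod_j\varepsilon_j$.

Suppose that more than half of all sign vectors give the eigenvalue $1$. For each $j$, two of them differ only in position $j$, so $e^{2it_j}=1$. Then $\gamma=\pm1$, and $\gamma=1$ because it fixes a spinor. This settles odd $m$. It also settles even $m$ with $q$ odd, since $\varepsilon\mapsto-\varepsilon$ then exchanges the half-spin modules and inverts the eigenvalue.

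From now on $m=2q$ with $q\geq4$ even, and $N=2^{q-1}$. Reversing the signs in two positions $j,j'$ splits the sign vectors of $\Sigma$ into pairs. In some pair both members give the eigenvalue $1$, and so $\cos2t_j=\cos2t_{j'}$. Therefore $A+A^T$ is a scalar for every $A\in H$.

\subsection{Reduction to the unit quaternions}

The real span of $H$ is an algebra closed under transposition, and its symmetric elements are scalars. For a non-zero element $A$, the product $A^TA$ is thus a positive scalar. So this is a division algebra. By Frobenius' theorem it is $\R$, $\C$ or $\HH$, and its imaginary units are orthogonal complex structures. Since $4$ divides $m$, a complex structure extends to a quaternionic triple. We may therefore assume that $H\subset\Sp(1)$.

On the full spin module, a lifted circle $e^{\phi J}\in\Sp(1)$ has the eigenvalues $e^{iw\phi}$, for $w\in\Z$, with multiplicities
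\[
\mu(w)=\binom q{q/2+w}.
\]
These are symmetric in $w$ and decrease with $|w|$. The even and the odd weights form the two half-spin modules. Let $\Sigma_{\mathrm{ev}}$ be the first of these, on which $-1\in\Sp(1)$ acts trivially. For $C\subset\Z$ put $\mu(C)=\sum_{w\in C}\mu(w)$. Evaluating $\sum_w\mu(w)e^{iw\phi}=(2\cos(\phi/2))^q$ at fourth and sixth roots of unity gives
\begin{equation}\label{eq:sums}
\begin{gathered}
\mu(4\Z)=N/2+\sqrt{N/2},\qquad \mu(2+4\Z)=N/2-\sqrt{N/2},\\
\mu(6\Z)=\tfrac16\bigl(2^q+2\cdot3^{q/2}+2\bigr).
\end{gathered}
\end{equation}

\subsection{Single elements}

Let $\gamma\in G$ be non-central. Then $\gamma$ is $\pm1$ times the lift of some $e^{\phi J}$ with $\sin\phi\neq0$. Let $d\in\{2,3,\dots,\infty\}$ be the order of $e^{2i\phi}$. The weights of $\Sigma$ fixed by $\gamma$ form a coset $C$ of $2d\Z$, which is a single weight if $d=\infty$. By assumption $\mu(C)>N/2$.

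We claim that $0\in C$. If $-C\neq C$, these two cosets are disjoint sets of weights of the same parity with equal multiplicity, so $\mu(C)\leq N/2$. If $C=-C$ and $0\notin C$, then $C=d+2d\Z$. The case $d=2$ is excluded by \eqref{eq:sums}. For $d\geq3$, move every weight of $C$ two steps towards zero. This injects $C$ into its complement, preserves parity, and does not decrease $\mu$. Again $\mu(C)\leq N/2$, and the claim follows.

Thus $\Sigma=\Sigma_{\mathrm{ev}}$, the element $\gamma$ lies in the lifted $\Sp(1)$, and $C=2d\Z$. For $d\geq3$ we have $\mu(C)\leq\mu(6\Z)$. By \eqref{eq:sums}, the ratio $\mu(6\Z)/2^q$ decreases with $q$, and at $q=10$ it is $252/1024<1/4$. Hence $d\geq3$ is possible only for $q=4,6,8$. In these cases $\mu(C)=\mu(0)$, which is $6$, $20$ or $70$.

\subsection{Subgroups}

If $G$ is central, it acts by scalars, so $k=N$ and $H\subset\{\pm1\}$. Otherwise $G$ is generated by its non-central elements. It then lies in the lifted $\Sp(1)$, and $\Sigma=\Sigma_{\mathrm{ev}}$.

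Suppose that $H$ is abelian, so that it lies in a circle. If $H=\Z_4$, then $k=\mu(4\Z)$. If not, $H$ has an element with $d\geq3$. Then $q\leq8$ and $k=\mu(0)$.

Suppose that $H$ is non-abelian. It then fixes no non-zero vector in the adjoint representation. For $q=4,6,8$, the weight multiplicities give the following decompositions of $\Sigma_{\mathrm{ev}}$ into irreducible $\Sp(1)$-modules, labelled by dimension:
\[
5\cdot\mathbf1\oplus\mathbf3,\qquad
14\cdot\mathbf1\oplus6\cdot\mathbf3,\qquad
42\cdot\mathbf1\oplus27\cdot\mathbf3\oplus\mathbf5.
\]
So $k=5$, $k=14$ and $k\leq47$, respectively. Only the first exceeds $N/2$.

For $q\geq10$, every non-central element of $H$ has $d=2$ and is thus an imaginary quaternion. Two non-commuting elements have imaginary product, so they are orthogonal and generate the quaternion group of order eight. Its six imaginary elements have trace $2^{q/2}$ on $\Sigma_{\mathrm{ev}}$. Hence
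\[
k\leq\tfrac14\bigl(N+3\cdot2^{q/2}\bigr)\leq N/2,
\]
which is excluded. These computations also give the fixed space in $\Sigma_{\mathrm{ev}}$ of each group in \eqref{eq:table}. This completes the proof of Proposition~\ref{prop:group}.

\end{document}
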